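# Convergent renormalization group flow equations for free energies and $N$-point functions in uniform external fields

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a sequence of closed approximations to the Wilson/Polchinski renormalization group equation and prove that it converges without any small parameter. The $n$th approximation is a single autonomous partial differential equation in finitely many variables, and the lowest is the local potential approximation. For Lipschitz interactions the infinite-volume free energy is obtained with error $O(\sqrt{\log n/n})$ in any dimension, at any coupling, and uniformly in the infrared cutoff. Polynomial potentials, including $\phi^4$, obey a weaker power-law bound. Correlation functions converge wherever phases do not coexist. We also show that Golner's momentum cluster scheme and the Blaizot–Méndez-Galain–Wschebor scheme diverge at second order in the coupling, even for an entire bare potential that is bounded on the real axis.

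## 1 Introduction

The exact renormalization group (ERG) equation of Wilson and Polchinski [1,2], and its Legendre transform [3], have become standard tools of nonperturbative field theory [4]. Nearly every application requires a truncation. One would like to know that raising the order of the truncation eventually gives the right answer.

The most widely used scheme is the derivative expansion, which begins with the local potential approximation (LPA). It has been carried to sixth order with very accurate results, and arguments have been given for its convergence [5]. Morris has recently shown, however, that it diverges already at two loops [6].

A second approach was proposed by Golner [7], who had anticipated such difficulties. He projected the ERG equation onto the $N$-point functions in a uniform field. He then closed the hierarchy with the "fluctuation relations," which turn a leg of zero momentum into a derivative with respect to the field. The resulting momentum cluster equations begin with the LPA and retain all powers of the uniform field and of the momenta. Their convergence was left open. The same relations underlie the scheme of Blaizot, Méndez-Galain and Wschebor (BMW) [8], which gives excellent results at second order [9].

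A third body of work does prove convergence, but for weak interactions. Examples are the tree expansions of Brydges and Kennedy [10] and, for fermions, of Obernolte and Salmhofer [11]. Without a small parameter the LPA can be viewed as a hierarchical model [12], and improvements of that model have been proposed [13]. One can also discretize a large box, but this gives no scale-invariant flow. We know of no sequence of closed, autonomous ERG equations that has been proved to converge at arbitrary coupling in infinite volume.

In this paper we construct such a sequence. The field is observed through a Gaussian window whose width is a fixed multiple of the running length scale. The action density is an arbitrary function of the Hermite coefficients of the field, up to degree $n$, in that window. The resulting flow equation, eq. (10), reduces at $n=0$ to Golner's lowest equation. For an interaction with Lipschitz constant $L$ we prove that its free energy satisfies

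$$|F_n(j)-F(j)|\le K(L+L^2)\sqrt{\log (n+2)/n}$$

for every external field $j$. No assumption is made about the correlation length, so critical points and coexistence regions are included.

Describing each scale by localized wave packets is an idea of Wilson's [14]. Our proof uses the Boué–Dupuis formula [15], whose use for the Polchinski flow is well established [16], and Arratia's coalescing Brownian motions [17]. What is new is the closure and the argument that compares it with the exact flow.

Section 2 fixes notation. Section 3 shows that closure by fluctuation relations diverges. In Section 4 we introduce the new equations, and in Section 5 we represent them as control problems. Section 6 proves convergence of the free energy. Sections 7 and 8 extend the result to polynomial potentials and to $N$-point functions. Section 9 discusses what remains open.

## 2 Flow Equations

We consider a real scalar field in $D$ dimensions. We use the conventions of [7], with $\Lambda_0=1$, $\Lambda=e^{-t}$, and the cutoff function that gives Wilson's original equation. Fix $\eta<2$ and put

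$$\kappa=1-\eta/2,\qquad d=D/2+\kappa,\qquad A(q)=(\kappa+2q^2)e^{-2q^2},\qquad c=(8\pi)^{-D/2}.$$

Our $d$ is the $d_J$ of [7], and $\int_q=(2\pi)^{-D}\int \mathrm d^Dq$. The cutoff propagator is $e^{-2q^2}-e^{-2\kappa t}\exp(-2e^{2t}q^2)$. Its $t$-derivative is $2e^{-2\kappa t}A(e^tq)$, and its position-space kernel is

$$C_t(y)=c\,\bigl[e^{-y^2/8}-e^{-2dt}\exp(-e^{-2t}y^2/8)\bigr].\tag{1}$$

Let $\zeta_t$ be the centered Gaussian field with covariance $C_t$. The bare interaction density may involve the field at finitely many points,

$$v[\phi](y)=v\bigl(\phi(y+y_1),\dots,\phi(y+y_\nu)\bigr).$$

We call $v$ $L$-Lipschitz if $|v(a)-v(a')|\le L\sum_i|a_i-a_i'|$. With the interaction confined to a cube $\Omega$, the effective interaction is

$$S[\phi,t]=-\log E\exp\Bigl(-\int_\Omega v[\phi+\zeta_t]\Bigr).\tag{2}$$

It and the interaction part $\Gamma$ of the Legendre effective action satisfy

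$$\partial_tS=\tfrac12{\rm Tr}\,\dot C_tS^{(2)}-\tfrac12(S^{(1)},\dot C_tS^{(1)}),\qquad 
\partial_t\Gamma=\tfrac12{\rm Tr}\,\dot C_t\Gamma^{(2)}(1+C_t\Gamma^{(2)})^{-1},\tag{3}$$

where superscripts denote functional derivatives. In terms of the rescaled field $e^{dt}\phi(e^ty)$ the first equation becomes autonomous:

$$\partial_tS=-\bigl((d+y\cdot\nabla)\phi,\,S^{(1)}\bigr)+{\rm Tr}\,AS^{(2)}-(S^{(1)},AS^{(1)}).\tag{4}$$

Let $f_\Omega(t,j)$ be $|\Omega|^{-1}$ times (2) at the constant unrescaled field $j$. Let $f(t,j)$ be its infinite-volume limit, whose existence will be part of our results. The Gibbs free energy is

$$F(j)=f(\infty,j)-j^2/2 .\tag{5}$$

It does not depend on $\eta$. Throughout, $K$ denotes a positive constant that may change from line to line.

## 3 Closure by Fluctuation Relations

Take the bare interaction $\lambda\int v(\phi)$, where $v(\phi)=\sum_{b\in\mathbb Z}v_be^{ib\phi}$ is real, smooth and periodic. We work in unrescaled variables, so that all $k$-point functions are periodic in $j$. Consider any closure of either equation (3) that retains the functions with at most $N$ legs and has two properties.

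1. It is exact at order $\lambda$.
2. At order $\lambda^2$ its equations agree, up to total $j$-derivatives, with the exact equations from which the linear loop terms containing the $(N+1)$- and $(N+2)$-point functions have been deleted.

At order $\lambda$ the exact solution of (3) is the local potential with Fourier coefficients $v_be^{-C_t(0)b^2/2}$. Its vertices do not depend on momenta. All its momentum clusters with two or more legs therefore vanish, and neglecting a loop momentum in a vertex is exact. Thus both Golner's scheme and the BMW scheme, with the fixed regulator (1), have the first property. It follows that their terms quadratic in first-order quantities are exact as well.

Both also have the second property. By Golner's cluster decomposition, a $k$-point function differs from its momentum cluster by $j$-derivatives of lower functions, and he sets the clusters with $k>N$ to zero. BMW replace the two missing functions by the first and second $j$-derivatives of the $N$-point function.

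We now average the $\lambda^2$ term over a period in $j$, which removes all total derivatives. Let $V_k$ be the part of degree $k$ in $\psi$ of the averaged functional at the field $j+\psi$. Then

$$\partial_tV_k=\tfrac12{\rm Tr}\,\dot C_tV^{(2)}_{k+2}+\Sigma_k\quad(k\le N),\qquad V_{N+1}=V_{N+2}=0,\tag{6}$$

with zero initial data. Here $\Sigma_k$ is the part of degree $k$ of

$$\Sigma=-\frac12\sum_b|v_b|^2e^{-C_t(0)b^2}b^{2+2\iota}\iint \dot C_t(y-z)\,C_t(y-z)^\iota\,\cos b\bigl(\psi(y)-\psi(z)\bigr),$$

with $\iota=0$ for $S$ and $\iota=1$ for $\Gamma$.

The system (6) is triangular. It is solved by truncating the source at time $s$ to degree $N$, averaging it over a Gaussian field of covariance $C_t-C_s$, and integrating over $s$. As $t\to\infty$, the averaged $\lambda^2$ coefficient of the zero-point function per unit volume becomes $\sum_{m\le N/2}T_m$, where

$$T_m=\frac{(-1)^{m+1}}{2\,m!}\sum_b|v_b|^2b^{2m+2+2\iota}\int_0^\infty\!\mathrm ds\,e^{-C_s(0)b^2}\!\int\!\mathrm d^Dy\,\dot C_s(y)\,C_s(y)^\iota\,\sigma_s(y)^m .\tag{7}$$

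Here $2\sigma_s(y)$ is the variance of $\psi(y)-\psi(0)$ under $C_\infty-C_s$. The exact coefficient contains $e^{-b^2\sigma_s}$ in place of its truncated Taylor series, and is finite.

To bound $T_m$ from below, put $a=e^{-2s}y^2/8$. Then

$$\sigma_s=ce^{-2ds}(1-e^{-a}),\qquad \dot C_s=-2ce^{-2ds}(a-d)e^{-a},\qquad C_s=-ce^{-a}\rho_s(a),$$

where $\rho_s(a)=e^{-2ds}-\exp[-a(e^{2s}-1)]$. Up to a constant factor, the $y$-integral in (7) is

$$e^{-2\kappa s}(ce^{-2ds})^m\int_0^\infty(a-d)\,\rho_s(a)^\iota\, e^{-(1+\iota)a}(1-e^{-a})^m a^{D/2-1}\,\mathrm da .$$

Since $\rho_s$ is increasing, $(a-d)\rho_s(a)\ge(a-d)\rho_s(d)$. Also $\rho_s(d)>0$ for $s>0$. After extracting the factor $\rho_s(d)^\iota$, the negative contribution from $a<d$ is exponentially small in $m$. The interval $\log m\le a\le\log m+1$ contributes at least $1/(Km^2)$.

For large $m$, therefore, all $s$ and $b$ contribute to (7) with the same sign. Keep a single $b\ne0$ and the interval $1/m\le s\le2/m$. There $\rho_s(d)\ge1/(Km^2)$ and $C_s(0)\le4dc/m$, so

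$$|T_m|\ge\frac{|v_b|^2}{Km^5}\,\frac{(cb^2)^m}{m!}\,e^{-4dcb^2/m}.$$

For large $|b|$, choosing $m=\lceil cb^2\rceil$ and using Stirling's formula gives

$$|T_m|\ge K^{-1}|b|^{-11}e^{cb^2}|v_b|^2 .\tag{8}$$

**Theorem 1.** *Suppose that $|b|^{-11}e^{cb^2}|v_b|^2$ is unbounded as $|b|\to\infty$. In any closure with properties 1 and 2, and in particular in the momentum cluster and BMW schemes, the period average of the $\lambda^2$ coefficient of the free energy (or effective potential) is unbounded as $N\to\infty$. The exact coefficient is finite.*

The hypothesis holds for every smooth periodic potential that is not entire. It also holds for $v=e^{\cos\phi}$, for which $v_b\ge 2^{-|b|}/|b|!$. Divergence of a perturbative coefficient is the criterion applied to the derivative expansion in [6]. Its cause here is visible in (6): these closures keep all powers of the uniform field, but they are still power series in the field differences $\psi(y)-\psi(z)$.

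## 4 Window Flow Equations

We therefore look for a closure in which the nonuniform part of the field is not Taylor expanded either. Let $Z$ be a standard Gaussian vector in $\mathbb R^D$, and let $h_\alpha$, $\alpha\in\mathbb N_0^D$, be its orthonormal Hermite polynomials. The coefficients of the rescaled field in a window of width $R$ centered at $y$ are

$$x_\alpha(y)=E\,[\phi(y+RZ)h_\alpha(Z)]=\frac{R^{|\alpha|}}{\sqrt{\alpha!}}\,\partial^\alpha e^{R^2\nabla^2/2}\phi(y).\tag{9}$$

They obey $R\,\partial_\mu x_\alpha=\sqrt{\alpha_\mu+1}\,x_{\alpha+e_\mu}$.

Insert $S=\int U(t,x(y))\,\mathrm d^Dy$ into (4), and write $U_\alpha=\partial U/\partial x_\alpha$. The loop term gives $\sum I_{\alpha\beta}U_{\alpha\beta}$, with the real, positive semidefinite matrix

$$I_{\alpha\beta}=i^{|\alpha|-|\beta|}\int_qA(q)\,e^{-R^2q^2}\frac{(Rq)^{\alpha+\beta}}{\sqrt{\alpha!\,\beta!}} .$$

The scaling term changes $x_\alpha$ at the rate $-(d+|\alpha|+y\cdot\nabla+R^2\nabla^2)x_\alpha$. After integration by parts, its last two pieces give $DU+R^2\sum U_{\alpha\beta}\nabla x_\alpha\cdot\nabla x_\beta$.

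We now make two approximations. We set $x_\alpha=0$ for $|\alpha|>n$. In the tree term we assign to the mode $\alpha$ its typical momentum, replacing $A$ by its value $A_\alpha$ at $q^2=|\alpha|/R^2$, with $A_0=A(0)$. The result is the *window flow equation* of order $n$:

$$\boxed{\begin{aligned}\partial_tU={}&DU-\sum_\alpha(d+|\alpha|)\,x_\alpha U_\alpha-\sum_\alpha A_\alpha U_\alpha^2\\
&+\sum_{\alpha,\beta}\Bigl[I_{\alpha\beta}+\sum_{\mu=1}^D\sqrt{(\alpha_\mu+1)(\beta_\mu+1)}\;x_{\alpha+e_\mu}x_{\beta+e_\mu}\Bigr]U_{\alpha\beta}.\end{aligned}}\tag{10}$$

The sums run over $|\alpha|,|\beta|\le n$, and we choose

$$R^2=n/\log(n+2).\tag{11}$$

The initial condition is the bare interaction averaged over the window,

$$U(0,x)=E\,v[p_x](RZ),\qquad p_x(y)=\sum_{|\alpha|\le n}x_\alpha h_\alpha(y/R).\tag{12}$$

The approximate free energy is read off along the uniform direction, $x_0=e^{dt}j$ with all other $x_\alpha=0$:

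$$f_n(t,j)=e^{-Dt}\,U(t;e^{dt}j,0,\dots,0),\qquad F_n(j)=\lim_{t\to\infty}f_n(t,j)-j^2/2 .\tag{13}$$

The argument leading to (10) is only motivation. We take (10)–(13) as the definition of the scheme, and the proofs below use nothing else.

At $n=0$ we have $R=0$, and (10) reads

$$\partial_tU=DU-d\,xU'+U''\!\int_qA(q)-A(0)U'^2 .$$

This is the LPA, and it is Golner's lowest momentum cluster equation for $\widehat G_0=-U$. At $n=1$, for a local bare potential, rotation invariance reduces (10) to an equation in the two variables $x_0$ and $\sum_\mu x_{e_\mu}^2$. At every order the coefficients are independent of $t$, so a fixed-point problem can be posed as in the LPA.

From now on $n\ge2$. Then (11) implies

$$R\ge1,\qquad e^{-n/R^2}\le R^{-2}.\tag{14}$$

In Sections 5 and 6, $v$ is $L$-Lipschitz, and $K$ depends only on $D$, $\eta$ and the points $y_i$.

## 5 Stochastic Control Representation

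**The exact flow.** For a function $u=(u^0,\mathbf u)$ with $D+1$ components, define

$$gu=e^{\nabla^2}\bigl(\sqrt{2\kappa}\,u^0-2\nabla\cdot\mathbf u\bigr),$$

so that $gg^\dagger=2A$. Let $g_s$ be $e^{-\kappa s}$ times the operator $g$ acting in the variable $e^{-s}y$. Then $g_sg_s^\dagger=\dot C_s$.

Fix $t<\infty$. All processes below run from $s=t$ down to $s=0$, and "adapted" refers to this direction. Let $\mathrm dW_s$ be space-time white noise with $D+1$ components, and set

$$\phi^u=j+\int_0^tg_s(\mathrm dW_s+u_s\,\mathrm ds).$$

The Boué–Dupuis formula [15] states that, for bounded measurable $\Phi$, the quantity $-\log Ee^{-\Phi(W)}$ is the infimum of $E[\Phi(W+\int u)+\frac12\int\|u_s\|^2\mathrm ds]$ over adapted, square-integrable controls $u$. Hence

$$f_\Omega(t,j)=\inf_uJ_\Omega(u),\qquad J_\Omega(u)=\frac1{|\Omega|}E\Bigl[\int_\Omega v[\phi^u]+\frac12\int_0^t\|u_s\|_{L^2}^2\,\mathrm ds\Bigr].\tag{15}$$

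For unbounded Lipschitz $v$, apply this to $v$ clipped at $\pm M$ and let $M\to\infty$. The limit is justified because the controls may be taken bounded independently of $M$, as shown in Section 6.

**The tagged point.** Choose a point $Y_t$. As $s$ decreases, let $Y_s$ perform a Brownian motion, independent of $W$, with variance $2R^2e^{2s}\,\mathrm ds$ per coordinate. At the end put $Y=Y_0+RZ$, with $Z$ independent of everything else.

Given the history down to $s$, the law $w_s$ of $Y$ is Gaussian with center $Y_s$ and width $Re^s$. This is the window at scale $s$. We write $\|\cdot\|_{p,s}$ for the norm of $L^p(w_s)$, and $\Pi_s$ for the orthogonal projection of $L^2(w_s)$ onto polynomials of degree at most $n$.

In the window of width $R$ centered at the origin, the adjoint of $\nabla$ is $\nabla^*=-\nabla+y/R^2$. The operator $\mathcal N=\nabla^*\cdot\nabla$ has eigenfunctions $h_\alpha(y/R)$ with eigenvalues $|\alpha|/R^2$. Define

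$$\tilde gu=e^{-\mathcal N}\bigl(\sqrt{2\kappa}\,u^0+2\nabla^*\cdot\mathbf u\bigr).$$

With the adjoint taken in the window, $\tilde g\tilde g^\dagger=2(\kappa+2\mathcal N)e^{-2\mathcal N}$ has eigenvalues $2A_\alpha$. Let $\tilde g_s$ be $e^{-\kappa s}\tilde g$ acting in the variable $e^{-s}(y-Y_s)$.

**The window flow.** For a control adapted to both $W$ and $Y_s$, define

$$p^u=j+\int_0^t\Pi_s(g_s\,\mathrm dW_s+\tilde g_su_s\,\mathrm ds),\qquad J_n(u)=E\Bigl[v[p^u](Y)+\frac12\int_0^t\|u_s\|^2_{2,s}\,\mathrm ds\Bigr].\tag{16}$$

We claim that

$$f_n(t,j)=\inf_uJ_n(u).\tag{17}$$

Let $p_s$ be the polynomial accumulated down to scale $s$. Let $X_\alpha$ be $e^{ds}$ times its Hermite coefficient in the current window. By (9),

$$X_\alpha=\frac{e^{ds}(Re^s)^{|\alpha|}}{\sqrt{\alpha!}}\int\partial^\alpha p_s\,\mathrm dw_s .$$

For a fixed polynomial $p$, the integral $\int\partial^\alpha p\,\mathrm dw_s$ is a martingale with differential $(\int\nabla\partial^\alpha p\,\mathrm dw_s)\cdot \mathrm dY_s$. With $\tau=t-s$, Itô's formula therefore gives

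$$\mathrm dX_\alpha=\bigl[-(d+|\alpha|)X_\alpha+e^{Ds/2}\sqrt{2A_\alpha}\,u_\alpha\bigr]\mathrm d\tau+\sum_\mu\sqrt{2(\alpha_\mu+1)}\,X_{\alpha+e_\mu}\,\mathrm dB_\mu+\mathrm dB'_\alpha .$$

Here $B$ is the standard Brownian motion driving $Y_s$, and $B'$ is an independent Brownian motion with covariance $2I_{\alpha\beta}$. The $u_\alpha$ are the components of $u_s$ along the orthonormal functions $\tilde g^\dagger h_\alpha/\sqrt{2A_\alpha}$. Its other components only add cost.

The terminal cost of this finite-dimensional problem is (12). Minimizing over the $u_\alpha$ shows that its Hamilton–Jacobi–Bellman equation is (10), with $U$ equal to $e^{Dt}$ times the value function.

It remains to identify the solution. The coefficients are affine in $X$ and the terminal cost is Lipschitz. On bounded $t$-intervals the value function is therefore Lipschitz in $x$, with a bound that is unaffected by confining $(u_\alpha)$ to a ball. For confined controls, the value function is the unique continuous viscosity solution of polynomial growth [18]. On functions with a given Lipschitz bound, the confined and unconfined equations coincide once the ball is large enough.

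Thus (10) with (12) has exactly one continuous viscosity solution that is Lipschitz in $x$ locally uniformly in $t$. It exists for all $t$, and it satisfies (17).

## 6 Convergence of the Free Energy

We compare (15) and (16) through a third functional, which uses the tagged point but the exact field:

$$J(u)=E\Bigl[v[\phi^u](Y)+\frac12\int_0^t|u_s(Y)|^2\,\mathrm ds\Bigr].\tag{18}$$

The quadratic terms of $J$ and $J_n$ are equal, by the definition of $w_s$.

**Estimates in one window.** The density of $w_s$ shifted by $y_i$, relative to $w_s$, has variance $\exp(y_i^2e^{-2s}/R^2)-1$. The Cauchy–Schwarz inequality then gives, for any function $h$,

$$\int|h(y+y_i)|\,\mathrm dw_s(y)\le\|h\|_{1,s}+KR^{-1}\|h\|_{2,s}.\tag{19}$$

The eigenvalues $2A_\alpha$, together with (14), give the following operator norms on $L^2(w_s)$:

$$\|\tilde g_s\|\le Ke^{-\kappa s},\qquad\|(1-\Pi_s)\tilde g_s\|\le Ke^{-\kappa s}/R.\tag{20}$$

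The noise discarded by the projections is $\phi^0-p^0$. Its mean square at $Y$ is $\int_0^t2e^{-2ds}\mathrm ds\sum_{|\alpha|>n}I_{\alpha\alpha}$, and

$$\sum_{|\alpha|>n}I_{\alpha\alpha}=\int_qA(q)e^{-R^2q^2}\sum_{k>n}\frac{(R^2q^2)^k}{k!}\le e^{-n/R^2}\int_qA(q)\exp\bigl[R^2q^2(e^{1/R^2}-1)\bigr].$$

The last integral is bounded, because $R^2(e^{1/R^2}-1)\le e-1<2$. Using (14), and (19) at $s=0$, we obtain

$$E\,|(\phi^0-p^0)(Y+y_i)|\le K/R.\tag{21}$$

By Mehler's formula, the kernel $m(y,z)$ of $e^{-\mathcal N}$ is the Gaussian density in $z$ with mean $e^{-1/R^2}y$ and variance $R^2(1-e^{-2/R^2})$. This variance lies in $[1-e^{-2},2]$ and equals $2+O(R^{-2})$. The kernel of $e^{\nabla^2}$ has mean $y$ and variance $2$. The two kernels, and their $z$-gradients, therefore differ in $L^1(\mathrm dz)$ by at most $K(1+|y|)/R^2$.

The kernel of $\tilde g$ is $(\sqrt{2\kappa}\,m,\ 2\nabla_zm+2zm/R^2)$, and its last term obeys the same bound. Since $|y|$ is of order $R$ in the window,

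$$\|(\tilde g_s-g_s)u\|_{2,s}\le Ke^{-\kappa s}\|u\|_\infty/R.\tag{22}$$

Finally, $\tilde g^\dagger$ has kernel $(\sqrt{2\kappa}\,m,\,2\nabla_ym)$. Hence there is a constant $K_0$ such that both $\tilde g_s^\dagger$ and $g_s^\dagger$ have norm at most $K_0e^{-\kappa s}$ on $L^\infty$.

**Reduction to bounded controls.** Let $\mathcal B$ be the class of controls with

$$\|u_s\|_\infty\le K_0\nu Le^{-\kappa s}.$$

Given any control $u$ for $J_n$, let $\bar u_s$ be the point nearest to $u_s$ in the closed convex set $\{\tilde g_s^\dagger\omega:\|\omega\|_\infty\le\nu L\}$ of $L^2(w_s)$. Then $\bar u\in\mathcal B$.

Put $r_s=u_s-\bar u_s$. The nearest point maximizes the inner product with $r_s$ over the convex set, so $\langle\bar u_s,r_s\rangle=\nu L\|\tilde g_sr_s\|_{1,s}$. Consequently

$$\tfrac12\|u_s\|_{2,s}^2-\tfrac12\|\bar u_s\|_{2,s}^2=\nu L\|\tilde g_sr_s\|_{1,s}+\tfrac12\|r_s\|_{2,s}^2 .$$

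By (19) and (20), replacing $u$ by $\bar u$ raises the expected interaction by at most

$$E\int_0^t\Bigl(\nu L\|\tilde g_sr_s\|_{1,s}+KLe^{-\kappa s}R^{-1}\|r_s\|_{2,s}\Bigr)\mathrm ds.$$

The $L^1$ terms cancel. Maximizing what remains over $\|r_s\|_{2,s}$ gives

$$f_n\le\inf_{\mathcal B}J_n\le f_n+KL^2/R^2.\tag{23}$$

The same argument applies to $J_\Omega$ in $L^2(\mathbb R^D)$, with the set $\{g_s^\dagger\omega:|\omega|\le\nu L\,1_{\Omega'}\}$, where $\Omega'=\bigcup_i(\Omega+y_i)$. In this case there is no remainder, so $f_\Omega=\inf_{\mathcal B}J_\Omega$.

**Removal of the truncation.** For $u\in\mathcal B$ we have

$$p^u-\phi^u=(p^0-\phi^0)+\int_0^t\bigl[(\tilde g_s-g_s)-(1-\Pi_s)\tilde g_s\bigr]u_s\,\mathrm ds .$$

By (19), (20) and (22), the integral has expected absolute value at most $KL/R$ at each point $Y+y_i$. Together with (21), this gives

$$|J_n(u)-J(u)|\le K(L+L^2)/R\qquad(u\in\mathcal B).\tag{24}$$

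**Removal of the tagged point.** Let $J^*=\inf_{\mathcal B}J$. By translation invariance, $J^*$ does not depend on $Y_t$, which may also be chosen at random independently of $W$. We show that

$$J^*\le\liminf_\Omega f_\Omega\le\limsup_\Omega f_\Omega\le J^*+KL^2/R.\tag{25}$$

For the first inequality, take $Y_t$ uniformly distributed in $\Omega$. A control $u\in\mathcal B$ for $J_\Omega$ is then a control for $J$ that is independent of $Y$. As $\Omega$ grows, the total variation distance between the law of $Y$ and the uniform law on $\Omega$ tends to zero. The expectation in (18) conditional on $Y=y$ is bounded uniformly in $y$ and $u$. Hence $J(u)\le J_\Omega(u)+o(1)$, uniformly in $u$.

For the last inequality we must turn a control that knows roughly where $Y$ is into one that serves all points at once. We use Arratia's flow [17]. This is a family of standard Brownian motions, one starting from each point of the line, any two of which move independently until they meet and together afterwards. At any positive time, those starting in a bounded interval occupy finitely many positions.

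Take one such flow for each coordinate, all independent of each other and of $W$. Let $Y^y_s$ be the position at time $R^2e^{2s}$ of the path started at $y$. By time reversal of Brownian motion, the path $(Y^y_s-Y^y_t)_s$ and the point $y-Y_t^y$ have jointly the law of $(Y_s)_s$ and $Y$ with $Y_t=0$. By the reflection principle,

$$P(Y^y_s\ne Y^z_s)\le\sum_{\mu=1}^D\frac{|y_\mu-z_\mu|}{\sqrt\pi\,Re^s}.\tag{26}$$

Let $u\in\mathcal B$ be a control for $J$ with $Y_t=0$. Regard it as a functional of the noise and the path, and extend it to other $Y_t$ by translation. Let $u^y$ be this functional evaluated on the path $Y^y$. For every $y$ we then have

$$J(u)=E\Bigl[v[\phi^{u^y}](y)+\frac12\int_0^t|u^y_s(y)|^2\,\mathrm ds\Bigr].$$

If $Y_s^y=Y_s^z$, the two paths agree at all larger $s$. Since $u$ is adapted, this implies $u^y_s=u^z_s$.

Now define

$$\hat u_s(z)=1_\Omega(z)\,u^z_s(z).$$

For each realization of the flow, $\hat u$ is an admissible control in (15). Averaged over the flow, its quadratic cost per unit volume is exactly that of $u$. Writing $g_s(y-z)$ for the kernel of $g_s$, the fields satisfy

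$$E\bigl|(\phi^{\hat u}-\phi^{u^y})(y+y_i)\bigr|\le KL\int_0^t\!\mathrm ds\,e^{-\kappa s}\!\int\!\mathrm d^Dz\,|g_s(y+y_i-z)|\,\bigl[P(Y^y_s\ne Y^z_s)+1_{z\notin\Omega}\bigr].$$

The kernel has $L^1$ norm $Ke^{-\kappa s}$ and first absolute moment $Ke^{(1-\kappa)s}$. By (26), the first term contributes at most $KL/R$. The average of the second over $y\in\Omega$ vanishes as $\Omega$ grows. Thus $f_\Omega\le J(u)+KL^2/R+o(1)$, which proves (25).

Since $R$ can be arbitrarily large, (25) shows that $f(t,j)$ exists. Equations (23)–(25) bound $|f_n-f|$, with constants independent of $t$ and $j$.

**The limit $t\to\infty$.** Let $t'>t$. A control on $[0,t]$ extends by zero to $[0,t']$. Conversely, a control on $[0,t']$ restricts to one on $[0,t]$ once we condition on the earlier history. In either direction, the noise from $s>t$ changes the cost by at most $KLe^{-dt}$.

In $J_n$, a control of norm $a$ at a scale $s>t$ lowers the cost at a rate of at most $KLe^{-\kappa s}a-a^2/2$, by (19) and (20). This is at most $KL^2e^{-2\kappa s}$. For $J_\Omega$ the same final bound follows directly from $u\in\mathcal B$. Both $f_n$ and $f_\Omega$ therefore change by at most $K(Le^{-dt}+L^2e^{-2\kappa t})$ between $t$ and $t'$. The limit $t\to\infty$ exists and commutes with the infinite-volume limit.

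**Concavity.** On the constant control $(1,\mathbf 0)$, the operator $\tilde g_s$ gives the constant $\gamma_s=\sqrt{2\kappa}\,e^{-\kappa s}$. Put $\theta=\int_0^t\gamma_s^2\,\mathrm ds=1-e^{-2\kappa t}$.

The substitution $u_s^0\to u_s^0-j\gamma_s/\theta$ removes $j$ from $p^u$. It adds to the cost a term linear in $j$ and the constant $j^2/2\theta$. Hence $f_n(t,j)-j^2/2\theta$ is an infimum of affine functions of $j$. Letting $t\to\infty$ shows that $F_n$ is concave.

We have proved our main result.

**Theorem 2.** *Let $v$ be $L$-Lipschitz, with $L$ arbitrary. For every $n\ge2$, the window flow equation has a unique global solution in the sense of Section 5. For all $j$ and all $0\le t\le\infty$,*

$$|f_n(t,j)-f(t,j)|\le K(L+L^2)\sqrt{\frac{\log(n+2)}{n}},\tag{27}$$

*where $K$ depends only on $D$, $\eta$ and the points $y_i$. The same bound holds for $|F_n-F|$. Each $F_n$ is concave, so it has no thermodynamically unstable branch.*

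The new scheme also passes the test that the older closures fail in Theorem 1. Take the interaction $\lambda v$, where $v$ has bounded first and second derivatives. Let $\delta_n=E\,v[p^0](Y)-E\,v[\phi^0](Y)$ be the first-order error, which is $O(1/R)$ by (21).

The only term above that is linear in $L$ comes from replacing $p^0$ by $\phi^0$ in (24), in the presence of the shift $\phi^u-\phi^0$. This shift is uniformly $O(\lambda)$ on $\mathcal B$. The replacement therefore changes the cost by $\lambda\delta_n+O(\lambda^2/R)$, and for all real $\lambda$

$$|F_n-F-\lambda\delta_n|\le K_v\lambda^2/R.\tag{28}$$

In particular, the second-order error tends to zero for every potential covered by Theorem 1.

## 7 Polynomial Potentials

Let $v(\phi)$ now be a polynomial of even degree $k\ge2$ with positive leading coefficient. At order $n$ we use in (12) the $L$-Lipschitz potential

$$v_L(\phi)=\inf_\psi\bigl[v(\psi)+L|\phi-\psi|\bigr],\qquad L=n^{1/6}.\tag{29}$$

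For large $L$ this simply continues $v$ linearly where its slope exceeds $L$. By Theorem 2, it remains only to compare the exact free energies of $v$ and $v_L$.

We set $t=\infty$, absorb $j$ into $v$, and add a constant so that $v\ge0$. Constants may now depend on $v$, and they are locally uniform in $j$. The field $\zeta=\zeta_\infty$ is $e^{\nabla^2}$ applied to white noise. Write $f_\ell(v)$ for $f_\Omega$ in a cube of large side $\ell$, and put $r=\sqrt\ell$. By Jensen's inequality, $0\le f_\ell(v)\le K$.

**Lower bound.** Choose $L=K\ell^{D(k-1)}$, so that $v_L=v$ for $|\phi|\le\ell^D$. By Gaussian concentration, the probability that $|\zeta|$ exceeds $\ell^D$ somewhere in the cube is at most $K\ell^D\exp(-\ell^{2D}/K)$. This is smaller than the partition function, which is at least $\exp(-K\ell^D)$. Hence $f_\ell(v_L)\ge f_\ell(v)-\ell^{-D}\log2$.

Next cut off the kernel of $e^{\nabla^2}$ at radius $r/3$. This changes it by $O(e^{-\ell/K})$ in $L^1$ and $L^2$. Apply the Boué–Dupuis formula on a unit time interval to each of the two kernels. As in Section 6, the controls may be taken bounded by $KL$. The free energy density of $v_L$ in any cube therefore changes by at most $K(L+L^2)e^{-\ell/K}$.

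With the cut kernel, cubes of side $\ell$ separated by corridors of width $r$ are independent. Dropping the nonnegative interaction in the corridors lowers the free energy. Altogether,

$$f(v_L)\ge f_\ell(v)-K\ell^{-1/2}.\tag{30}$$

Since $v_L\le v$, we also have $f(v_L)\le\liminf_\ell f_\ell(v)$ for every $L$. It follows that $f(v)$ exists and equals $\lim_{L\to\infty}f(v_L)$.

**Upper bound.** To obtain a rate we construct a trial state. Tile a much larger cube $\Omega$ by cubes $B$ of side $\ell$. Let $B^-$ be the part of $B$ farther than $r$ from its boundary, and put

$$\chi_B=e^{r\nabla^2}1_{B^-},\qquad T_B=e^{\nabla^2/r}\chi_B,$$

where $\chi_B$ acts by multiplication.

We have $e^{\nabla^2}T_B^\dagger=Q_Be^{\nabla^2}$, where $Q_B$ is the integral over $B^-$ of translates of the operator with Fourier kernel

$$\exp\bigl[-q^2-r(q-q')^2+(1-1/r)q'^2\bigr].$$

The exponent is negative definite, since $(1+r)(r-1+1/r)-r^2=1/r$. Thus $Q_B$ has a positive kernel in position space. Integrating the translates over all of $\mathbb R^D$ gives $e^{\nabla^2/r}$, so $\sum_B|Q_Bh|\le e^{\nabla^2/r}|h|$ and $\sum_B\|Q_Bh\|^2\le\|h\|^2$.

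This says that $\sum_BT_BC_\infty T_B^\dagger\le C_\infty$. We may therefore write

$$\zeta=\sum_BT_B\zeta_B+\xi,$$

with independent copies $\zeta_B$ of $\zeta$ and an independent centered Gaussian field $\xi$.

Give each $\zeta_B$ the normalized weight $\exp(-\int_Bv(\zeta_B))$, and denote the new expectation by $E'$. The relative entropy of each factor is $\ell^Df_\ell-E'\int_Bv(\zeta_B)$. Both this entropy and $E'\int_Bv(\zeta_B)$ lie between $0$ and $K\ell^D$. Jensen's inequality gives

$$f_\Omega(v)\le f_\ell(v)+\frac1{|\Omega|}E'\Bigl[\int_\Omega v(\zeta)-\sum_B\int_Bv(\zeta_B)\Bigr].\tag{31}$$

Each weight is at most $e^{K\ell^D}$, so $E'|\zeta_B(y)|^k\le K\ell^{Dk/2}$ everywhere. Terms carrying a factor $e^{-r/K}$ are therefore negligible in (31). Up to such terms,

$$\sum_BT_B\zeta_B=\psi:=e^{\nabla^2/r}\sum_B1_B\chi_B\zeta_B .$$

Call a point of $B$ interior if it is farther than $2r$ from $\partial B$. The other points fill a fraction $O(1/r)$ of $\Omega$. At interior points $\psi=e^{\nabla^2/r}\zeta_B$, again up to negligible terms.

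Write $v=v_++v_0$, where $v_+\ge0$ is the convex envelope of $v$ and $v_0$ is bounded and Lipschitz. We estimate three contributions to (31).

*The convex part.* Using convexity first for the heat kernel and then for $0\le\chi_B\le1$, we find

$$\int_\Omega v_+(\psi)\le\sum_B\int_Bv_+(\zeta_B)+K|\Omega|/r.$$

In particular, the spatial average of $E'|\psi|^k$ is bounded.

*The bounded part.* As a function of the white noise, $\Theta=r\int_B|(e^{\nabla^2/r}-1)\zeta_B|$ has mean $O(\ell^D)$ and Lipschitz constant $O(\ell^{D/2})$. Gaussian concentration gives $\log Ee^\Theta\le K\ell^D$, and the entropy inequality then gives $E'\Theta\le K\ell^D$. Hence

$$E'\int_B|v_0(\psi)-v_0(\zeta_B)|\le K\ell^D/r.$$

*The added noise.* The variance $\sigma^2(y)$ of $\xi(y)$ is at most $c$ everywhere, and at most $K/r$ at interior points. Averaging over $\xi$ raises $v(\psi)$ by at most $K\sigma^2(1+|\psi|^{k-2})$. By Hölder's inequality, this contributes at most $Kr^{-2/k}$ per unit volume.

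Adding the three contributions gives $f(v)\le f_\ell(v)+K\ell^{-1/k}$. With (30) we obtain

$$0\le f(v)-f(v_L)\le KL^{-1/(Dk(k-1))}.$$

For $L=n^{1/6}$ this bound dominates the error (27), which is $O(n^{-1/6}\sqrt{\log n})$.

**Theorem 3.** *Let $v$ be any polynomial of even degree $k\ge2$ with positive leading coefficient. The window flow equations with initial potential (29) satisfy*

$$|F_n(j)-F(j)|\le K\,n^{-1/(6Dk(k-1))},$$

*uniformly for $j$ in bounded sets.*

This includes $\phi^4$ theory at every positive coupling and with either sign of the mass term. We have not tried to optimize the exponent.

## 8 $N$-point Functions

Correlation functions at arbitrary separations are obtained by varying the initial condition. Let $O$ be a bounded Lipschitz function of $\phi(y+y_1),\dots,\phi(y+y_N)$, and add $\epsilon O$ to the bare interaction. Then $\partial_\epsilon f_\Omega$ at $\epsilon=0$ is the spatial average $\langle O\rangle_\Omega$ of the expectation of $O$ in the uniform field $j$.

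For Lipschitz $v$, Theorem 2 applies to $v+\epsilon O$. For polynomial $v$, the proof of (30) applies unchanged to $v_L+\epsilon O$, after adding a constant to make it nonnegative. In both cases $F_n\to F$ for every $\epsilon$.

The function $f_\Omega$ is concave in $\epsilon$ by Hölder's inequality. So is $F_n$, because (17) is an infimum of affine functions of $\epsilon$. Let $\langle O\rangle_n$ be either one-sided $\epsilon$-derivative of $F_n$ at zero. When concave functions converge pointwise, their one-sided derivatives converge wherever the limit is differentiable. This gives the following result.

**Theorem 4.** *Let $v$ be as in Theorem 2 or Theorem 3. The one-sided derivatives of $-F_n$ with respect to $j$ converge to the exact magnetization wherever $F'(j)$ exists. If $F$ is differentiable in $\epsilon$ at zero, then*

$$\lim_{n\to\infty}\langle O\rangle_n=\lim_{\Omega\to\mathbb R^D}\langle O\rangle_\Omega .$$

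Differentiability for all such $O$ is the usual thermodynamic criterion for the absence of phase coexistence. It does not require a finite correlation length. Under this condition, taking the real and imaginary parts of $O=\exp\bigl(i\sum_l\theta_l\phi(y+y_l)\bigr)$ yields the characteristic function of the field at any $N$ points.

To recover the moments, take for $O$ the product of the fields clipped at $\pm M$, and let $M\to\infty$ after $n\to\infty$. This requires a bound on a higher moment, uniform in $\Omega$.

For Lipschitz $v$, a shift of the Gaussian field by $\theta C_\infty(\cdot-y)$ gives

$$\langle e^{\theta\phi(y)}\rangle\le\exp(\theta j+c\theta^2/2+\nu L|\theta|).$$

All $N$-point functions, and hence their connected parts, are therefore obtained. For a polynomial $v\ge0$ we have $\langle v\rangle_\Omega\le f_\Omega\le K$. Averaging over those $y$ for which all the points lie in $\Omega$, we obtain the functions with $N<k$. These include the two-point function of $\phi^4$ theory.

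## 9 Concluding Discussion

Golner sought a convergent method of successive approximation for the Wilson/Polchinski equation that uses no power series in fields or momenta. Theorem 1 shows that closure by fluctuation relations does not provide one in general, in the sense that a fixed perturbative coefficient diverges. Theorems 2–4 show that the window flow equations, which start from the same lowest order, do provide one for free energies and position-space correlation functions.

Several limitations should be kept in view. Theorem 1 does not decide what the older closures do at a fixed nonzero coupling. It also does not apply to polynomial potentials, for which each perturbative coefficient becomes exact at sufficiently high order. It is compatible with the accuracy of those closures at low orders.

Our convergence theorems hold at fixed ultraviolet cutoff and for Wilson's cutoff function. They concern thermodynamic functions and correlations at fixed separation, including at criticality. They do not show that the fixed points or critical exponents of (10) converge. Since (10) is autonomous and retains $\eta$ as a parameter, that question can now be posed order by order.

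Finally, eq. (10) involves $\binom{n+D}{D}$ variables, the proved rates are slow, and we have made no numerical study. The order $n=1$, with only two field variables, would be the natural place to begin one.
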